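# Quasilinear Fisher Markets and the Speed Needed for Online Scheduling in Graphs and Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In graph scheduling, jobs arrive online, each job occupies two vertices while it runs, and the running jobs must form a matching. A constant competitive ratio for weighted flow time is known at speed $2+\varepsilon$ when job sizes are revealed, and at speed $4+\varepsilon$ when they are hidden. We show that speed $1+\varepsilon$ is not enough. Below speed $1+1/(2e)\approx1.18$, every randomized online algorithm has unbounded competitive ratio, even on bipartite graphs with unit weights and two job sizes. We also show that speed 2 is not necessary: speed 1.627 suffices with known sizes, and 1.829 with hidden sizes. When each job occupies up to $k$ resources, we prove that the necessary and sufficient speed is $\Theta(\sqrt k)$ in both settings. Our algorithms sell part of the processing time in a quasilinear Fisher market, which we analyze through the dual Eisenberg–Gale program in utility prices.

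## 1 Introduction

Graph scheduling is a basic model of a communication network. Each job is a transfer between two nodes, and a node takes part in one transfer at a time. Jobs arrive online, and the goal is to minimize their total weighted *flow time*, the time from release to completion. Bipartite graphs describe switches, and general graphs describe reconfigurable optical networks. Allowing a job to occupy $k$ resources also covers circuits that reserve a path and transactions that hold several locks.

Flow time is usually studied with speed augmentation (Kalyanasundaram and Pruhs 2000): the algorithm runs at speed $s$ and is compared with the offline optimum at speed 1. A problem admits *scalable* algorithms if a constant competitive ratio is possible for every $s>1$. This is the case for a single machine and for unrelated machines.

For graph scheduling, Dinitz and Moseley (2020) obtained a constant ratio at speed $2+\varepsilon$ and ruled one out at speed 1. For *nonclairvoyant* algorithms, which do not know job sizes, Jäger et al. (2026) obtained a constant ratio at speed $4+\varepsilon$. To our knowledge, it has remained open whether graph scheduling admits scalable algorithms, and even whether any speed below 2 suffices. We answer both questions, and we determine the required speed up to a constant factor for every $k$.

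One component of our algorithms draws on the treatment by Gao and Kroer (2020) of Fisher markets with a continuum of items. They replace allocations by the convex set of attainable utilities and reduce the dual Eisenberg–Gale program to one *utility price* per buyer. Under quasilinear utilities, these prices are capped at one. We apply this reduction with jobs as buyers and instants of time as items. Complementary slackness for the cap yields a schedule that makes substantial progress while no job accounts for more than a constant multiple of its weight. Progress on jobs that the optimum has not finished can then be charged to the optimum.

### 1.1 Summary of contributions

**No scalable algorithm for graphs.** At every fixed speed below $1+1/(2e)$, every randomized algorithm has competitive ratio $\Omega(P)$, where $P$ is the ratio of the largest to the smallest job size (Theorem 4).

**Algorithms below speed 2.** We give a deterministic nonclairvoyant algorithm with constant ratio at every speed above $2\sqrt2-1\approx1.828$ (Theorem 2). This improves on both earlier speeds. With known sizes, speed 1.627 suffices (Theorem 3).

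**A square-root law for hypergraphs.** For jobs with at most $k$ resources, every speed above $2\sqrt k-1$ suffices with hidden sizes, and every speed above $\sqrt{2k}$ suffices with known sizes. No speed below $\sqrt k/10$ suffices in either setting (Theorem 5).

### 1.2 Related work

**Flow time scheduling.** Scalable algorithms for unrelated machines are due to Chadha et al. (2009) and, with hidden sizes, Im et al. (2014). Im et al. (2018) introduced scheduling under general packing constraints and analyzed Proportional Fairness, which solves the linear Eisenberg–Gale program at each instant. The $(4+\varepsilon)$-speed algorithm of Jäger et al. (2026, Theorem 1.7) is Proportional Fairness, and we use their model of graph scheduling. Dinitz and Moseley (2020) use slotted time and also allow node capacities. Our valuations adapt the arrival ranks of Edmonds and Pruhs (2012) and quadratic potentials of the kind used by Chadha et al. (2009). The passage from fractional to ordinary flow time is standard (Becchetti et al. 2006).

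**Quasilinear markets.** For finitely many items, quasilinear versions of the program of Eisenberg and Gale (1959) appear in Chen et al. (2007) and Cole et al. (2017). Conitzer et al. (2019) interpret the utility prices as pacing multipliers. Lemma 1 below is this known duality, in the utility-set form suggested by Gao and Kroer (2020).

**Online and streaming matching.** The discount function in Section 5 is a rescaling of that of Mehta et al. (2007). Our lower bounds combine the triangular instance of Karp et al. (1990) with large induced matchings, as do streaming lower bounds for matching (Goel et al. 2012, Kapralov 2013). The parity decomposition of the hypercube into induced matchings is known; see Fox et al. (2017).

## 2 Online Scheduling in Graphs and Hypergraphs

**Model.** Fix $k\ge2$. Graph scheduling is the case $k=2$.

1. There is a finite set $J$ of jobs. Job $j$ has release time $r_j\ge0$, size $p_j\ge1$, weight $w_j>0$, and a nonempty set $e_j$ of at most $k$ resources.
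2. A *matching* is a set of jobs with pairwise disjoint resource sets. For $S\subseteq J$, let $X(S)$ be the convex hull of the indicator vectors $\mathbf 1_M$ of matchings $M\subseteq S$.
3. Let $A(t)$ be the set of *active* jobs, those released and unfinished at time $t$. A speed-$s$ schedule chooses rates $x(t)\in sX(A(t))$.
4. Job $j$ completes at the first time $C_j$ at which it has received $p_j$ units of processing. Its flow time is $F_j=C_j-r_j$, and the cost is $\sum_jw_jF_j$.
5. An online algorithm learns $e_j$ and $w_j$ at time $r_j$. A *clairvoyant* algorithm also learns $p_j$ then. A nonclairvoyant algorithm only observes completions.

The condition $p_j\ge1$ says that some lower bound on sizes is known and is taken as the unit of time. The algorithms use it only to decide how often to recompute. We place no restriction on running time.

**Notation.** ALG is the cost of the algorithm. OPT is the cost of an optimal speed-1 schedule, whose quantities carry a star. We write $\alpha(S)=\sum_{j\in S}\alpha_j$. The set $X(S)$ is closed under decreasing coordinates toward zero, and

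$$\sum_{j:\,v\in e_j}x_j\le1\quad\text{for every }x\in X(S)\text{ and every resource }v.\tag{1}$$

Since $F_j^*\ge1$, we also have $\sum_jw_j\le\mathrm{OPT}$.

Let $s_k$ be the infimum of the speeds at which some randomized clairvoyant algorithm has a bounded competitive ratio. Let $s_k^{\rm nc}\ge s_k$ be the corresponding infimum for deterministic nonclairvoyant algorithms. The following theorem collects our results. Later sections give quantitative versions, and all proofs are in the appendix.

**Theorem 1.**

(a) For graphs, $1+\frac1{2e}\le s_2<1.627$ and $s_2^{\rm nc}\le2\sqrt2-1$.

(b) For every $k\ge2$, we have $\sqrt k/10\le s_k\le s_k^{\rm nc}\le2\sqrt k-1$ and $s_k\le\sqrt{2k}$.

## 3 Equilibrium and Duality

Consider a set $S$ of jobs and a period of time, identified with $[0,1]$. Job $j$ has a budget $B_j>0$ and a valuation $\alpha_j>0$ per unit of processing. A pure allocation assigns a matching to each instant, and the set of attainable utilities is

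$$U=\{(\alpha_jx_j)_{j\in S}:x\in X(S)\}.$$

One instant can serve several buyers, so this is not literally a Fisher market. However, the reduced dual of Gao and Kroer (2020) depends on the market only through the support function $\phi(\beta)=\max_{u\in U}\langle\beta,u\rangle$. Its quasilinear form is

$$\min_{\beta\in(0,1]^S}\ \phi(\beta)-\sum_{j\in S}B_j\log\beta_j.\tag{$\mathcal D$}$$

**Lemma 1.** Problem $(\mathcal D)$ has a unique minimizer $\beta$. There is $x\in X(S)$ such that

(a) $\sum_j\beta_j\alpha_jx_j=\phi(\beta)$;

(b) $\beta_j\alpha_jx_j\le B_j$ for every $j$, with equality whenever $\beta_j<1$.

The quantity in (a) is the equilibrium revenue. To bound it from below, say that $\alpha$ *covers* a positive vector $\omega$ if every $T\subseteq S$ contains a matching $M$ with $\alpha(M)\ge\omega(T)$.

**Lemma 2.** Suppose $\alpha$ covers $\omega$, and let $\eta>0$. Take budgets $B_j=\omega_j/\eta$ in Lemma 1 and set $y_j=\beta_jx_j$. Then $y\in X(S)$,

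$$\langle\alpha,y\rangle\ge\frac{\omega(S)}{1+\eta},\qquad\text{and}\qquad\alpha_jy_j\le\frac{\omega_j}{\eta}\quad\text{for all }j\in S.$$

We call $y$ the *market rates* for $(\alpha,\omega,\eta)$. The proof separates two kinds of buyers. Those with $\beta_j<1$ spend their entire budgets. Those with $\beta_j=1$ bid their full valuations, so the covering property applies to them.

**Example 1 (A path with three jobs).** The middle job has weight 1 and valuation 2. Each outer job has weight $w<1/2$ and valuation $1+2w$. The matching of highest value consists of the outer jobs, however small $w$ is. With $\eta=1/2$, the market instead gives the middle job rate $1-2w$. Each outer job has $\beta_j=1/(1+2w)$ and $x_j=2w$, which exhausts its budget.

## 4 A Nonclairvoyant Algorithm

Both of our algorithms split their speed in two. They run the market rates at speed $b$ and a maximum-value matching at speed $a$. Time is divided into *steps* on which the rates are constant, and $\bar t$ denotes the start of the step containing $t$.

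Here a job's valuation is the weight of the conflicting jobs ranked behind it. Later arrivals initially rank higher, and a job moves back as it accumulates utility. The counter $D_j$ records how far it has moved.

> **Algorithm 1.** Given $\varepsilon\in(0,1]$, set $\eta=\varepsilon/10$, $\delta=\eta^2/(2k^2)$, $a=\sqrt k-1$ and $b=(1+10\eta)\sqrt k$. Set $D_j=0$ when $j$ is released. At the start $t$ of each step:
>
> 1. For $j\in A(t)$, let $\kappa_j=r_j-D_j$ and
> $$\alpha_j^-=\sum_{i\in A(t):\ \kappa_j\ge\kappa_i}|e_i\cap e_j|\,w_i,\qquad\alpha_j^+=\sum_{i\in A(t):\ \kappa_j\ge\kappa_i-\eta(t-r_i)}|e_i\cap e_j|\,w_i.$$
> 2. Let $y$ be the market rates for $(\alpha^-,w,\eta)$. Let $M\subseteq A(t)$ be a matching maximizing $\alpha^+(M)$.
> 3. Run $x=by+a\mathbf 1_M$, and increase each $D_j$ at rate $\delta\alpha_j^+x_j/w_j$.
> 4. End the step at the next release or completion, after one unit of time, or when some $D_j$ has grown by 1, whichever comes first.

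**Theorem 2.** Algorithm 1 uses speed at most $(1+\varepsilon)(2\sqrt k-1)$ and is $O(k/\varepsilon^4)$-competitive.

The analysis tracks the total utility $G$ and the utilities $G_1$ and $G_2$ earned by the market and by the matching:

$$G=\int\langle\alpha^+,x\rangle\,dt,\qquad G_1=b\int\langle\alpha^-,y\rangle\,dt,\qquad G_2=a\int\alpha^+(M)\,dt.$$

Since $\alpha^-\le\alpha^+$, we have $G_1+G_2\le G$. The first estimate bounds $G$ independently of the algorithm's speed.

**Lemma 3.** $(1-\eta)G\le(1+3\eta)k\,\mathrm{ALG}+\dfrac{2}{\eta\delta}\,\mathrm{OPT}$.

The second estimate uses the budgets. Apart from a term proportional to OPT, the market earns its utility on jobs that the optimum has already finished. While the optimum was running those jobs, they were also available to the maximum-value matching.

**Lemma 4.** $G_1\le\dfrac{G_2}{a}+\dfrac{2k\delta}{\eta}G+\Big(k+\dfrac b\eta\Big)\mathrm{OPT}$.

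Up to small errors and multiples of OPT, these lemmas give $(a+1)G_1\le k\,\mathrm{ALG}$, while Lemma 2 gives $G_1\ge b\,\mathrm{ALG}$. The ratio is therefore bounded once $(a+1)b>k$. Minimizing $a+b$ under this condition gives $2\sqrt k-1$.

## 5 Lower Speed with Known Job Sizes

Known sizes allow the matching to favor jobs of which a smaller fraction has been processed. Let $h_j=w_j/p_j$, and define the symmetric matrix

$$K_{ij}=|e_i\cap e_j|\min(h_i,h_j).$$

The algorithm simulates a *virtual* schedule. Let $q_j(t)$ be the remaining virtual size of $j$, with $q_j(t)=0$ before its release. For a released job, let $f_j(t)=1-q_j(t)/p_j$ be the fraction processed.

> **Algorithm 2.** Given $a>0$ and $\eta\in(0,1)$, set
> $$c=a(1-e^{-1/a}),\qquad b=(1+\eta)k(1-c+2\eta),\qquad\psi(f)=1-e^{(f-1)/a}.$$
> At the start of each step, consider the jobs with $q_j>0$:
>
> 1. Let $\alpha=Kq$ and $\omega_j=h_jq_j$. Let $y$ be the market rates for $(\alpha,\omega,\eta)$.
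> 2. Let $M$ be a matching maximizing $\sum_{j\in M}\alpha_j\psi(f_j)$.
> 3. Run the virtual schedule at rates $x=by+a\mathbf 1_M$. End the step at the next release or virtual completion, or after time $\eta a/(a+b)$, whichever comes first.
>
> The real schedule runs each job at rate $(1+\eta)x_j$ until it finishes.

**Theorem 3.** Fix $k$ and $a$. Algorithm 2 uses speed $a+k(1-c)+O(\eta)$ and is $O(\eta^{-3})$-competitive.

The valuation of job $j$ grows at rate at most $kh_j$, apart from a term controlled by the optimum's backlog. It is therefore stable enough for an online matching analysis. That analysis shows that the matching collects about a $c$ fraction of the utility that the optimal schedule earns under the same valuations. The market makes up the rest.

**Remark 1.** Algorithm 2 can be made to run one matching at a time. Each step lasts at most one unit, so its work can be replayed one unit later as a pure allocation. This delays each completion by at most 2 and adds at most $2\,\mathrm{OPT}$ to the cost.

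## 6 Lower Bounds

Both lower bounds use unit weights and the following construction. Sizes are given in convenient units and can be rescaled to satisfy $p_j\ge1$.

**Epochs on the hypercube.** Fix integers $r,T\ge1$. Let $Y=\{0,1\}^{rT+1}$ and $n=|Y|$. The *direction* of a cube edge is the coordinate in which its ends differ. Partition the first $rT$ directions into $T$ blocks of size $r$.

An *epoch* has $T$ *rounds*, one for each block. A round has $r$ *stages*, and a stage has two *slots* of length $\tau$, numbered 0 and 1. At the start of a round, a job of size $\tau$ is released on every cube edge whose direction is in its block. The block is put in an independent, uniformly random order $\pi_1,\dots,\pi_r$.

In stage $m$, the *live* directions are $I=\{\pi_m,\dots,\pi_r\}$, and $\pi_m$ *retires* when the stage ends. A vertex $z\in Y$ is *open* in a slot if $\sum_{l\notin I}z_l$ is congruent to the slot number modulo 2. Otherwise it is *closed*. Three properties follow directly.

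- Half of the vertices are open in each slot.
- An edge with a live direction has both ends open in one slot of the stage, and both ends closed in the other.
- Every other edge has exactly one closed end in each slot.

In each slot of stage $m$, the *reference schedule* runs the jobs of direction $\pi_m$ whose ends are open. It uses only open vertices and finishes every job by the time its direction retires. An online algorithm does not know which direction retires next, so it leaves work behind.

### 6.1 Graphs

We keep each closed vertex busy with a stream of small jobs. Leftover work always touches a closed vertex, so the algorithm must either delay small jobs or clear the leftovers with its spare speed $s-1$.

**Theorem 4.** Let $1\le s<1+\frac1{2e}$ and $\gamma=\frac1e-2(s-1)$. For every integer $P\ge1$, every randomized clairvoyant speed-$s$ algorithm has competitive ratio at least $\gamma^3P/384$. This holds on bipartite graphs with $2^{O(P/\gamma)}$ vertices, unit weights, and two job sizes with ratio $P$.

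### 6.2 Hypergraphs

For large $k$, we nest $\lfloor k/2\rfloor$ copies of the construction on successively shorter time scales. The reference schedules of all copies can run together, whereas their leftovers conflict with one another. Each copy leaves an $\Omega(1/s)$ fraction of its work behind, so clearing all leftovers takes speed $\Omega(k/s)$.

**Theorem 5.** If $s\ge1$ and $k\ge100s^2$, then no randomized clairvoyant speed-$s$ algorithm has a bounded competitive ratio, even with unit weights.

## 7 Summary, discussion and future research

We showed that the speed needed for a constant competitive ratio in graph scheduling lies strictly between 1 and 2, whether or not sizes are known. With $k$ resources per job, it is $\Theta(\sqrt k)$. The algorithms rest on a revenue bound for a quasilinear market over time, obtained from the dual program in utility prices.

We have not determined the exact thresholds for graphs, or whether $s_2=s_2^{\rm nc}$. Our lower bounds use a large size ratio, so they leave open whether jobs of equal size and weight admit a scalable algorithm. For $k\ge3$ the algorithms solve hypergraph matching problems, and it would be useful to know what speed is achievable in polynomial time.

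## References

Becchetti L, Leonardi S, Marchetti-Spaccamela A, Pruhs K (2006) Online weighted flow time and deadline scheduling. *J. Discrete Algorithms* 4(3).

Chadha JS, Garg N, Kumar A, Muralidhara VN (2009) A competitive algorithm for minimizing weighted flow time on unrelated machines with speed augmentation. *STOC*.

Chen L, Ye Y, Zhang J (2007) A note on equilibrium pricing as convex optimization. *WINE*.

Cole R, Devanur N, Gkatzelis V, Jain K, Mai T, Vazirani V, Yazdanbod S (2017) Convex program duality, Fisher markets, and Nash social welfare. *EC*.

Conitzer V, Kroer C, Panigrahi D, Schrijvers O, Sodomka E, Stier-Moses N, Wilkens C (2019) Pacing equilibrium in first-price auction markets. *EC*.

Dinitz M, Moseley B (2020) Scheduling for weighted flow and completion times in reconfigurable networks. *INFOCOM*.

Edmonds J, Pruhs K (2012) Scalably scheduling processes with arbitrary speedup curves. *ACM Trans. Algorithms* 8(3).

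Eisenberg E, Gale D (1959) Consensus of subjective probabilities: The pari-mutuel method. *Ann. Math. Statist.* 30(1).

Fox J, Huang H, Sudakov B (2017) On graphs decomposable into induced matchings of linear sizes. *Bull. London Math. Soc.* 49(1).

Gao Y, Kroer C (2020) Infinite-dimensional Fisher markets and tractable fair division. arXiv:2010.03025.

Goel A, Kapralov M, Khanna S (2012) On the communication and streaming complexity of maximum bipartite matching. *SODA*.

Im S, Kulkarni J, Munagala K (2018) Competitive algorithms from competitive equilibria: Non-clairvoyant scheduling under polyhedral constraints. *J. ACM* 65(1).

Im S, Kulkarni J, Munagala K, Pruhs K (2014) SelfishMigrate: A scalable algorithm for non-clairvoyantly scheduling heterogeneous processors. *FOCS*.

Jäger S, Lindermayr A, Zondervan B (2026) Single-machine guarantees on unrelated machines and beyond: Proportional fairness for nonclairvoyant polytope scheduling. arXiv:2610.32545.

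Kalyanasundaram B, Pruhs K (2000) Speed is as powerful as clairvoyance. *J. ACM* 47(4).

Kapralov M (2013) Better bounds for matchings in the streaming model. *SODA*.

Karp R, Vazirani U, Vazirani V (1990) An optimal algorithm for on-line bipartite matching. *STOC*.

Mehta A, Saberi A, Vazirani U, Vazirani V (2007) AdWords and generalized online matching. *J. ACM* 54(5).

# Technical Appendix

## A Proofs

### Proof of Theorem 1

Theorem 2 gives the upper bounds on $s_k^{\rm nc}$. In Theorem 3, taking $k=2$ and $a=0.6$ gives $a+2(1-c)=1.4+1.2e^{-5/3}<1.627$. In general, $1-e^{-z}\ge z-z^2/2$ for $z\ge0$ implies $1-c\le1/(2a)$. Taking $a=\sqrt{k/2}$ then gives $s_k\le\sqrt{2k}$.

Theorem 4 gives $s_k\ge s_2\ge1+1/(2e)$, which exceeds $\sqrt k/10$ for $k<100$. For $k\ge100$, apply Theorem 5 with $s=\sqrt k/10$. ∎

### Proof of Lemma 1

The function $\phi$ is finite, convex and nonnegative. The objective is therefore continuous and strictly convex on $(0,1]^S$, and it tends to infinity when any $\beta_j$ tends to zero. Hence it has a unique minimizer.

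Since $U$ is convex and compact, $\partial\phi(\beta)$ is the set of maximizers of $\langle\beta,u\rangle$ over $U$. The first-order condition gives such a maximizer $u$ with $u_j\le B_j/\beta_j$ for all $j$, and with equality if $\beta_j<1$. Write $u_j=\alpha_jx_j$ with $x\in X(S)$. ∎

### Proof of Lemma 2

Since $0\le y\le x$, we have $y\in X(S)$. Lemma 1 gives $\alpha_jy_j\le\omega_j/\eta$ and $\langle\alpha,y\rangle=\phi(\beta)$.

Let $T=\{j:\beta_j=1\}$. Buyers outside $T$ spend their budgets, so $\phi(\beta)\ge\omega(S\setminus T)/\eta$. By the covering property, some matching $M\subseteq T$ has $\alpha(M)\ge\omega(T)$. Since $\beta=1$ on $M$, this gives $\phi(\beta)\ge\omega(T)$. Together, the two bounds give $\omega(S)\le(1+\eta)\phi(\beta)$. ∎

### Proof of Lemma 3

In this proof and the next, $D_j(t)$ is the counter at time $t$, and $D_j$ is its final value. By construction,

$$\sum_jw_jD_j=\delta G.\tag{2}$$

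Call a pair $(j,t)$ *early* if $D_j(\bar t)\le F_j^*/\eta$. The counter is nondecreasing and grows by at most 1 per step. The early pairs of job $j$ thus contribute at most

$$\frac{w_j}{\delta}\Big(\frac{F_j^*}{\eta}+1\Big)\le\frac{2w_jF_j^*}{\eta\delta}$$

to $G$.

For a job $i$, let $N_i$ be the set of jobs $j$ such that $i$ appears in the sum defining $\alpha_j^+$ at some time $t$ for which $(j,t)$ is not early. Expanding $\alpha^+$, the pairs that are not early contribute at most

$$\sum_iw_i\sum_{v\in e_i}\ \sum_{j\in N_i:\,v\in e_j}p_j.\tag{3}$$

Let $j\in N_i$, with witnessing time $t$. Both jobs are active at $t$, so $r_j\le C_i$. The definition of $\alpha^+$ gives

$$r_j-D_j(\bar t)\ge r_i-D_i-\eta F_i.$$

Hence $r_j\ge r_i-D_i-\eta F_i$ and $D_j(\bar t)\le2F_i+D_i$. Since $(j,t)$ is not early, $F_j^*<\eta(2F_i+D_i)$. The optimum therefore processes all of $j$ within

$$\big[\,r_i-D_i-\eta F_i,\ \ C_i+\eta(2F_i+D_i)\,\big].$$

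This interval has length at most $(1+3\eta)F_i+2D_i$. By (1), the same quantity bounds the innermost sum in (3). Using (2),

$$G\le(1+3\eta)k\,\mathrm{ALG}+2k\delta G+\frac2{\eta\delta}\mathrm{OPT}.$$

The claim follows because $2k\delta\le\eta$. ∎

### Proof of Lemma 4

By Lemma 2, job $j$ contributes at most $bw_jF_j^*/\eta$ to $G_1$ before time $C_j^*$. These contributions total at most $(b/\eta)\mathrm{OPT}$.

Let $N_i'$ be the set of jobs $j$ for which there is a time $t'\ge C_j^*$ with $i,j\in A(t')$ and $\kappa_j(\bar{t'})\ge\kappa_i(\bar{t'})$. The rest of $G_1$ is at most

$$\sum_i\sum_{j\in N_i'}|e_i\cap e_j|\,w_ip_j=\sum_i\int\sum_{j\in N_i'}|e_i\cap e_j|\,w_i\,x_j^*(t)\,dt.\tag{4}$$

For $j\in N_i'$ with witness $t'$, we have $r_j\ge\kappa_j(\bar{t'})\ge r_i-D_i$. The $i$th integrand thus vanishes before $r_i-D_i$. By (1), it is always at most $kw_i$. Its integral up to time $r_i+D_i/\eta+1$ is therefore at most $kw_i(2D_i/\eta+1)$. By (2), these parts total at most $2k\delta G/\eta+k\,\mathrm{OPT}$.

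Now let $t>r_i+D_i/\eta+1$, and let $j\in N_i'$ satisfy $x_j^*(t)>0$. Then $t<C_j^*\le t'$, so both $i$ and $j$ are active for the algorithm at time $t$. Steps last at most one unit, so $\bar t\ge r_i+D_i/\eta$. Since $\kappa_j$ is nonincreasing and $\kappa_i\le r_i$,

$$\kappa_j(\bar t)\ge\kappa_j(\bar{t'})\ge r_i-D_i\ge\kappa_i(\bar t)-\eta(\bar t-r_i).$$

Hence $i$ appears in $\alpha_j^+$ at time $t$. The remaining part of (4) is at most

$$\int\sum_{j\in A(t)}\alpha_j^+x_j^*\,dt\le\int\alpha^+(M)\,dt=\frac{G_2}a,$$

because the restriction of $x^*(t)$ to $A(t)$ lies in $X(A(t))$. ∎

### Proof of Theorem 2

We first check that $\alpha^-$ covers $w$. Given $T\subseteq A(t)$, build a matching greedily in nonincreasing order of $\kappa$. Each $i\in T$ shares a resource with a selected job $j$, possibly $i$ itself, that has $\kappa_j\ge\kappa_i$. Its weight is counted in $\alpha_j^-$, as required.

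While jobs are active, the total rate is at least $a>0$. On a fixed instance, steps not ended by a release or completion have length bounded away from zero. Thus there are finitely many steps. The speed is

$$a+b=2\sqrt k-1+\varepsilon\sqrt k\le(1+\varepsilon)(2\sqrt k-1).$$

Multiply the inequality of Lemma 4 by $a$ and add $G_1$ to both sides. Since $G_1+G_2\le G$ and $2ak\delta/\eta\le\eta$,

$$\sqrt k\,G_1\le(1+\eta)G+a(k+b/\eta)\mathrm{OPT}.$$

Lemma 2 gives $G_1\ge b\,\mathrm{ALG}/(1+\eta)$. Combining these bounds with Lemma 3,

$$k\left[\frac{1+10\eta}{1+\eta}-\frac{(1+\eta)(1+3\eta)}{1-\eta}\right]\mathrm{ALG}\le O(k^2/\eta^3)\,\mathrm{OPT}.$$

For $\eta\le1/10$, the first fraction is at least $1+8\eta$ and the second is at most $1+7\eta$. Hence $\mathrm{ALG}\le O(k/\eta^4)\,\mathrm{OPT}$. ∎

### Proof of Theorem 3

Greedy selection in nonincreasing order of $h_j$ shows that $\alpha$ covers $\omega$. Indeed, if $i$ meets a selected job $j$ with $h_j\ge h_i$, then $K_{ji}q_i\ge\omega_i$. As in the previous proof, there are finitely many steps. The real speed is $(1+\eta)s$, where $s=a+b=a+k(1-c)+O(\eta)$.

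By (1), $K\xi\le kh$ for every $\xi\in X(J)$. Let $q^*$ be the remaining sizes in the optimum, so that $\int\langle h,q^*\rangle\,dt\le\mathrm{OPT}$. Define

$$\Lambda=\int\langle h,q\rangle\,dt,\qquad Z=\int\langle Kq,x^*\rangle\,dt\le k\Lambda.$$

During a step, $\alpha(t)=Kq(\bar t)$. No job arrives inside a step, and steps last at most one unit. Therefore

$$Kq(t)\le\alpha(t)\le Kq(t)+ksh.\tag{5}$$

**Upper bound on the utility.** The vector $z=q-q^*$ is absolutely continuous, has derivative $x^*-x$, and vanishes initially and finally. Integrating the derivative of $\frac12\langle Kz,z\rangle$ gives

$$\int\langle Kq,x\rangle\,dt=Z+\int\langle Kq^*,x-x^*\rangle\,dt\le Z+ks\,\mathrm{OPT}.$$

Also, $\int\langle h,x\rangle\,dt=\sum_jw_j\le\mathrm{OPT}$. By (5),

$$\int\langle\alpha,x\rangle\,dt\le Z+2ks\,\mathrm{OPT}.\tag{6}$$

**Valuations grow slowly.** For $t\ge r_j$, let $m_j(t)=\inf_{r_j\le t'\le t}(Kq(t'))_j$. From $z(t)-z(t')\le\int_{t'}^tx^*$ we obtain

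$$(Kq(t))_j\le m_j(t)+kh_j(t-r_j)+(Kq^*(t))_j.$$

Multiply by $x_j^*(t)$, sum over $j$, and integrate. Each of the last two terms contributes at most $k\,\mathrm{OPT}$, so

$$\int\sum_jm_jx_j^*\,dt\ge Z-2k\,\mathrm{OPT}.\tag{7}$$

**Utility of the matching.** Let $g=a\mathbf 1_M$ and $\bar\psi_j=\psi(f_j(\bar t))$. We split $\alpha_jg_j$ into $\alpha_j\bar\psi_jg_j$ and $\alpha_j(1-\bar\psi_j)g_j$.

Virtually completed jobs have $\bar\psi_j=\psi(1)=0$, and $\psi$ is decreasing. The choice of $M$ therefore gives

$$\sum_j\alpha_j\bar\psi_jg_j\ge a\sum_j\alpha_j\bar\psi_jx_j^*\ge a\sum_jm_j\,\psi(f_j(t))\,x_j^*.\tag{8}$$

For the second part, let $\Psi(f)=\int_0^f(1-\psi)$. Within a step, $f_j$ grows by at most $\eta a$, so $1-\bar\psi_j\ge(1-\eta)(1-\psi(f_j(t)))$. Moreover, $g_j=x_j-by_j$ and $\alpha_jy_j\le w_j/\eta$. For every $t\in[r_j,C_j^*]$, it follows that

$$\int\alpha_j(1-\bar\psi_j)g_j\ \ge\ \int_{r_j}^t\alpha_j(1-\bar\psi_j)x_j-\frac{bw_jF_j^*}\eta\ \ge\ (1-\eta)\,m_j(t)\,p_j\Psi(f_j(t))-\frac{bw_jF_j^*}\eta.$$

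Average this inequality over $t$ with density $x_j^*(t)/p_j$, sum over $j$, and add the integral of (8). Since $a\psi(f)+\Psi(f)=c$ for all $f\in[0,1]$, inequality (7) yields

$$\int\langle\alpha,g\rangle\,dt\ge(1-\eta)c\,(Z-2k\,\mathrm{OPT})-\frac b\eta\mathrm{OPT}.\tag{9}$$

**Combining the bounds.** Lemma 2 and $q(\bar t)\ge q(t)$ give

$$b\int\langle\alpha,y\rangle\,dt\ge\frac{b\Lambda}{1+\eta}=k(1-c+2\eta)\Lambda.$$

Add this to (9) and compare with (6). Using $0<c<1$ and $Z\le k\Lambda$,

$$k(1-c+2\eta)\Lambda\le k(1-c+\eta)\Lambda+(2ks+2k+b/\eta)\mathrm{OPT}.$$

Thus $\Lambda=O(\eta^{-2})\,\mathrm{OPT}$. While $j$ is unfinished in the real schedule, $q_j\ge p_j\eta/(1+\eta)$. Hence $\mathrm{ALG}\le(1+1/\eta)\Lambda=O(\eta^{-3})\,\mathrm{OPT}$. ∎

### Proof of Theorem 4

In this proof and the next, we bound OPT for every realization of a random instance. By averaging, it then suffices to bound from below the expected cost of a deterministic algorithm.

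**The instance.** Take one epoch with $\tau=1$, $r=\lceil2/\gamma\rceil$ and $T=P$, and call its jobs *large*. Attach a pendant edge to every cube vertex. The resulting graph is bipartite. In each slot, release $P$ *small* jobs of size $1/P$ on the pendant edge of each closed vertex, at offsets $0,1/P,\dots,(P-1)/P$.

The reference schedule can run every small job on arrival. It never has more than $(r+1)n/2$ active jobs, and the epoch has length $2rT$. Thus

$$\mathrm{OPT}\le r(r+1)nT.\tag{10}$$

**One slot.** Let $\ell$ be the volume of large jobs that the algorithm processes in a slot. Let $f$ be the part of that volume on edges with two open ends, all of which have live directions. Let $u$ be the volume of this slot's small jobs left unfinished at its end. The capacities of the closed vertices and of all cube vertices give, respectively,

$$(\ell-f)+(n/2-u)\le sn/2,\qquad2\ell+(n/2-u)\le sn.$$

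Therefore

$$\ell\le(s-1)n/2+\min(f,n/4)+u.\tag{11}$$

**One round.** Consider the stage with $d$ live directions. Let $R_d\in[0,1]$ be the sum of $\min(f,n/4)$ over its two slots, divided by $n/2$. The algorithm processes volume at least $R_dn/2$ in live directions during this stage.

Conditional on all releases before the stage ends, $\pi_r$ is uniform among the $d$ live directions. The expected volume processed in direction $\pi_r$ during the stage is thus at least $(n/2)\,\mathbb ER_d/d$. That direction has total volume $n/2$, so $\sum_{d=1}^r\mathbb ER_d/d\le1$. With $\theta=r/e$,

$$\sum_{d=1}^r\mathbb ER_d\le\theta+\sum_{d=1}^r\Big(1-\frac\theta d\Big)^+\le\theta+1+\int_\theta^r\Big(1-\frac\theta z\Big)dz=\Big(1-\frac1e\Big)r+1.$$

The round releases large volume $rn/2$. Sum (11) over its $2r$ slots. Apart from the $u$ terms, the expected large backlog grows by at least

$$\frac n2\Big(\frac re-1-2(s-1)r\Big)=\frac n2(\gamma r-1)\ge\frac{\gamma rn}4.$$

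Let $Q$ be the large volume remaining at the end of the epoch, and let $\bar u$ be the sum of $\mathbb Eu$ over all slots. We have shown that $\mathbb EQ+\bar u\ge\gamma rnT/4$.

**Case 1: $\bar u\ge\gamma rnT/8$.** Suppose a closed vertex $z$ contributes $u_z\le1$ to $u$ in some slot. At time $\lambda$ before the end of the slot, at least $P(u_z-\lambda)^+$ of its small jobs are active. These jobs cost at least $Pu_z^2/2$ within the slot. By Cauchy–Schwarz over the $n/2$ closed vertices, the slot costs at least $Pu^2/n$. Jensen's inequality over the $2rT$ slots gives

$$\mathbb E\,\mathrm{ALG}\ge\frac{P\bar u^2}{2rTn}\ge\frac{\gamma^2rnTP}{128}.$$

**Case 2: $\mathbb EQ\ge\gamma rnT/8$.** Large volume is processed at rate at most $sn/2$, and the number of active large jobs is at least their remaining volume. The cost after the epoch is therefore at least $Q^2/(sn)$. Since $s<2$ and $T=P$, we again have $\mathbb E\,\mathrm{ALG}\ge\gamma^2rnTP/128$.

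By (10), the ratio is at least $\gamma^2P/(128(r+1))$. Since $\gamma\le1/e$, we have $r+1\le3/\gamma$, and the claim follows. ∎

### Proof of Theorem 5

**The instance.** Let $L=\lfloor k/2\rfloor\ge49s^2$ and $r=\lceil4s\rceil\le5s$. Let $T$ be arbitrary. Level 1 is a single epoch, of length $H$. For $i<L$, each slot of level $i$ is filled by one independent epoch of level $i+1$. All levels use the cube $Y$, and $\tau_i$ denotes the slot length of level $i$.

The resources are the triples $(z,i,j)$ with $z\in Y$ and $1\le i\le j\le L$. At each end $z$ of its cube edge, a job of level $j$ requires:

- $(z,j,l)$ for every $l\ge j$;
- $(z,i,j)$ for every $i<j$ such that $z$ is closed at level $i$ when the job is released.

Each job requires at most $2L\le k$ resources. Two jobs of the same level conflict exactly when their cube edges meet. Jobs of levels $i<j$ conflict exactly when they share an end that was closed at level $i$ when the level-$j$ job was released.

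An epoch of level $j$ lies within one slot of each level $i<j$, and the reference schedule of level $i$ uses only open vertices. All reference schedules can therefore run together. Each has at most $rn/2$ active jobs, so

$$\mathrm{OPT}\le rnHL/2.\tag{12}$$

**Work left at retirement.** The algorithm processes the jobs of any one level at total rate at most $sn/2$. In the first stage of a level-$i$ round, it thus processes at most $sn\tau_i$ of that round's volume.

Conditional on all releases before this stage ends, $\pi_1$ is uniform in the block. The expected volume processed in direction $\pi_1$ is therefore at most $sn\tau_i/r\le n\tau_i/4$, out of $n\tau_i/2$. Level $i$ has $H/(2r\tau_i)$ rounds. Summing over rounds and levels, the expected volume left unprocessed at retirement is at least $nHL/(8r)$.

**Leftovers conflict.** Call a job *expired* from the retirement of its direction until the end of its own epoch. An expired job has exactly one end that is currently closed at its level. Assign the job to that end.

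Two expired jobs assigned to the same vertex $z$ conflict. This is clear if their levels are equal. If their levels are $i<j$, then the level-$j$ job was released in the current slot of level $i$, in which $z$ is closed.

A matching therefore contains at most $n$ expired jobs, and the total volume processed on expired jobs is at most $snH$. For each epoch $E$, let $Q_E$ be the volume of its jobs remaining when it ends. Since $s\le5L/(49r)$,

$$\mathbb E\sum_EQ_E\ge nH\Big(\frac L{8r}-s\Big)\ge\frac{nHL}{48r}.\tag{13}$$

**Cost.** An epoch $E$ of level $i$ has length $|E|=2rT\tau_i$. Its jobs have size $\tau_i$ and are processed at total rate at most $sn/2$. After the epoch ends, they cost at least

$$\frac{Q_E^2}{\tau_isn}=\frac{2rT\,Q_E^2}{sn|E|}.$$

Different epochs have disjoint sets of jobs, and $\sum_E|E|=LH$. Cauchy–Schwarz, Jensen's inequality and (13) give

$$\mathbb E\,\mathrm{ALG}\ge\frac{2rT}{snLH}\Big(\frac{nHL}{48r}\Big)^2=\frac{nHLT}{1152\,rs}.$$

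By (12), the competitive ratio is at least $T/(576r^2s)$. This is unbounded as $T\to\infty$ with $k$ and $s$ fixed. ∎
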